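\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathbf X}

\title{The optimal exponent in the diffusion approximation\\ of sample Fr\'echet means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le showed that the rescaled sequence of sample Fr\'echet means on a Riemannian manifold converges weakly to a linear image of Brownian motion. We prove this convergence on any complete manifold, assuming only a second moment and a unique, nondegenerate minimum of the Fr\'echet function, and we determine its worst-case speed. With an exponential moment, a nonsingular covariance and an $\alpha$-H\"older Hessian of the Fr\'echet function, the process and its limit can be coupled with uniform error $n^{-\min\{3/8,\alpha/2\}}$, up to a power of $\log n$. No hypothesis on the cut locus is needed, and the exponent is optimal for every $\alpha\in(0,1]$. In particular, on the circle it equals $3/8$, rather than the Euclidean $1/2$, for smooth densities that are positive at the antipode of the mean.
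\end{abstract}

\section{Introduction}

When observations take values in a curved space, their location is usually summarised by a Fr\'echet mean. For a random variable $X$ on a Riemannian manifold $\M$ with distance $\rho$, this is a minimiser $\mu$ of $\E[\rho(\cdot,X)^2]$. Its empirical version $\mu_k$ minimises $\sum_{i\le k}\rho(\cdot,X_i)^2$, where the $X_i$ are independent copies of $X$.

Central limit theorems for $\mu_k$ were proved in \cite{BP2,KL,BL} under conditions which suppress the influence of the cut locus of $\mu$. That influence is real: a cut locus of codimension one can change the limiting covariance, as was shown for the circle in \cite{HH} and for compact manifolds in \cite{HLW}. The papers \cite{EH,Pal} obtain limit laws from an expansion of the Fr\'echet function by the methods of M-estimation. Nakabayashi \cite{Nak} uses semiconcavity to treat complete manifolds, assuming a moment of order greater than two and a H\"older continuous gradient of the Fr\'echet function. These theorems describe one sample size at a time. The whole sequence was studied by Le \cite{Le}, who considered
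\begin{equation}\label{W}
W^n_k=\frac{k}{\sqrt n}\exp_\mu^{-1}(\mu_k),\qquad W^n_0=0,
\end{equation}
and proved that $\{W^n_{[nt]}\mid t\ge0\}$ converges weakly to a linearly transformed Brownian motion. That theorem assumes bounded curvature, a moment of order $2+\delta$, and square integrability and mean continuity of the Hessian of $\rho(\cdot,X)^2$. It does not cover a contribution from the cut locus, and it gives no rate.

Does the convergence survive when the cut locus contributes? If so, how close are the paths to those of the limit? For Euclidean means with an exponential moment the distance is $O(n^{-1/2}\log n)$, by the Koml\'os--Major--Tusn\'ady theorem in the multivariate form of \cite{Z}. On a manifold, the jumps of $\exp^{-1}$ across the cut locus produce a linearisation error of order $n^{-1/4}$, like the Bahadur--Kiefer remainder for quantiles \cite{Kie}. For the approximation of the full quantile process by a Kiefer process, the exponent $1/4$ cannot be improved \cite{D1}.

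We show that the convergence survives under a second moment, and that the optimal general exponent is neither $1/2$ nor $1/4$, but $3/8$. The first statement follows from standard empirical process arguments. The second is the main contribution; we know of no earlier rate for the process \eqref{W}. In Section 2 we study a Gaussian walk perturbed by a rough random field, and show that removing the field changes the law of the walk much less than it changes its paths. In Section 3 we approximate the sample Fr\'echet means by such a perturbed walk and deduce the main theorem. Section 4 contains the matching lower bounds.

\section{An auxiliary sequence of perturbed Gaussian walks}

Let $\M$ be complete and connected, of dimension $d$. Suppose that $X$ has a finite second moment and a unique Fr\'echet mean $\mu$. Identify the tangent space at $\mu$ with $\R^d$, and put $F(x)=\frac12\E[\rho(\exp_\mu x,X)^2]$. Lemma \ref{osc} will show that $\xi=\exp_\mu^{-1}(X)$ is almost surely well defined. We write $\Gamma$ for its covariance and consider two conditions.
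\begin{itemize}
\item[(C1)] $F(x)=F(0)+\frac12\langle Hx,x\rangle+o(|x|^2)$ as $x\to0$, with $H$ symmetric and positive definite.
\item[(C2)] Condition (C1) holds, $\Gamma$ is nonsingular, and $\E e^{a\rho(\mu,X)}<\infty$ for some $a>0$. Near $0$, the gradient $\nabla F$ exists, is Lipschitz and satisfies $\nabla F(x)=Hx+O(|x|^{1+\alpha})$, where $\alpha\in(0,1]$.
\end{itemize}
Positive constants $c,C$ may depend on $\M$, on $\alpha$ and on the law of $X$, and may change between occurrences.

Fix a small $r_0>0$ and a smooth function $\chi:\R^d\to[0,1]$ which equals $1$ for $|x|\le r_0$ and has support in $\{|x|<2r_0\}$. Define
\[
h(x,y)=\tfrac12\chi(x)\{\rho(\exp_\mu x,y)^2-\rho(\mu,y)^2\},\qquad F_0(x)=\E h(x,X)=\chi(x)\{F(x)-F(0)\}.
\]
With $K(y)=C(1+\rho(\mu,y))$, the function $h(\cdot,y)$ is $K(y)$-Lipschitz and $K(y)|x|^2/2-h(x,y)$ is convex on $\R^d$. No curvature bound is needed for this. If $\rho(\mu,y)\le3r_0$, it follows from the smoothness of $\rho^2$ near $(\mu,\mu)$. Otherwise, for $|x|\le2r_0$,
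\[
\rho(\exp_\mu x,y)=\min_{\rho(\mu,u)=3r_0}\{\rho(\exp_\mu x,u)+\rho(u,y)\}
\]
is a minimum of functions with uniformly bounded first and second derivatives. It is therefore Lipschitz and semiconcave, uniformly in $y$, and the product rule gives the claim.

Let $-g(x,y)$ be the supergradient of $h(\cdot,y)$ at $x$ of least norm. Let $\omega(x,s,y)\le 2K(y)$ be the diameter of the set of all supergradients of $h(\cdot,y)$ at points within distance $s$ of $x$. The next lemma is all that we need to know about the cut locus. Semiconcavity is used for related purposes in \cite{LH,Nak}; see also \cite{LB}.

\begin{lemma}\label{osc}
For all $s>0$, the following hold.
\begin{itemize}
\item[(i)] $\E\omega(0,s,X)\le Cs$. Almost surely $\xi$ is well defined and equals $g(0,X)$, and $\E\xi=0$.
\item[(ii)] Under {\rm(C2)}, $\E\omega(x,s,X)\le Cs$ and $\E g(x,X)=-\nabla F_0(x)$ for every $x\in\R^d$.
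\item[(iii)] If $\zeta$ is Gaussian, with any mean and with covariance at least $\sigma^2\mathrm{Id}$, then $\E\omega(\zeta,s,y)\le CK(y)(s+s/\sigma)$ for every $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be the coordinate vectors of length $2\sqrt d\,s$, and put $\Delta_jf(x)=f(x+v_j)+f(x-v_j)-2f(x)$. Suppose that $f$ is convex, with subgradient $a$ at $x$. The function $v\mapsto f(x+v)-f(x)-\langle a,v\rangle$ lies between $0$ and $\sum_j\Delta_jf(x)$ on the convex hull of the $\pm v_j$, which contains the ball of radius $2s$. Hence every subgradient of $f$ at a point within distance $s$ of $x$ differs from $a$ by at most $s^{-1}\sum_j\Delta_jf(x)$. Taking $f=K(y)|\cdot|^2/2-h(\cdot,y)$ gives
\begin{equation}\label{second}
\omega(x,s,y)\le CK(y)s-\frac2s\sum_{j=1}^d\Delta_jh(x,y).
\end{equation}

As $\Delta_jF_0(0)\ge0$, the bound in (i) follows. Letting $s\downarrow0$, we see that $h(\cdot,X)$ almost surely has a single supergradient at $0$. By the first variation formula, $-v$ is such a supergradient whenever $v$ is a shortest vector with $\exp_\mu v=X$. Thus $v$ is unique and equals $g(0,X)$. For every $x$, the vector $-\E g(x,X)$ is a supergradient of $F_0$ at $x$, so it vanishes at the minimum $x=0$. Under (C2) it equals $\nabla F_0(x)$, and $|\Delta_jF_0|\le Cs^2$ everywhere, which gives (ii). Finally, if $\zeta$ has density $f$, then
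\[
|\E\Delta_jh(\zeta,y)|=\Big|\int\{h(x+v_j,y)-h(x,y)\}\{f(x)-f(x+v_j)\}\,dx\Big|\le CK(y)s^2/\sigma,
\]
and (iii) follows from \eqref{second}.
\end{proof}

For the rest of this section we assume (C2), and $n$ is a large power of $16$. We write $U\prec V$, or $U=O_\prec(V)$, if $|U|\le(\log n)^CV$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability at most $n^Ce^{-(\log n)^3}$. Constants are uniform in all indices, so polynomially many such events may be intersected. By Bernstein's inequality, a sum of independent centred terms, each $O_\prec(1)$, with total variance $\sigma^2$ is $O_\prec(1+\sigma)$ w.o.p.

We also truncate. Put $t(y)=1_{\{K(y)\le(\log n)^4\}}$, and replace $g(x,y)$ by $t(y)g(x,y)-\E[t(X)g(0,X)]$ and $\omega$ by $t\omega$, keeping the notation. W.o.p.\ this changes $g(\cdot,X_1),\dots,g(\cdot,X_n)$ only by a constant of size $O(n^{-2})$. Now $g\prec1$ and $\omega\prec1$, and $\omega$ still bounds the oscillation of $g$. The inequalities in Lemma \ref{osc} persist, with $K\prec1$. Moreover $g(0,X)$ is centred with covariance $\Gamma+O(n^{-2})$, and $\E g(x,X)=-\nabla F_0(x)+O(n^{-2})$.

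We next separate the observations for which $g$ varies quickly near $0$. Call $i\le n$ \emph{marked} if
\[
\omega(0,2^{-j},X_i)>n^{1/4}2^{-j}\quad\text{for some integer }0\le j\le\log_2n,
\]
or if an independent coin with success probability $n^{-1/4}$ succeeds. By Lemma \ref{osc}(i), the probability $p$ of being marked satisfies $n^{-1/4}\le p\prec n^{-1/4}$. Let $\nu$ and $\nu_0$ be the laws of a marked and of an unmarked observation. We write $\nu f$ for the integral of $f$ in its variable $y$. The set $I$ of marked indices satisfies w.o.p.
\begin{equation}\label{regular}
|I\cap J|-p|J|\prec1+(p|J|)^{1/2}\quad\text{for all integer intervals }J\subset[1,n].
\end{equation}
We call such a set $I$ \emph{regular}. Put
\[
\bar g=g-\nu g,\qquad r(x,y)=\bar g(x,y)-\bar g(0,y),\qquad\bar\omega=\omega+\nu\omega,
\]
so that $\bar\omega$ bounds the oscillation of $r$. Since $\nu\omega(x,s,\cdot)\prec\min\{1,s/p\}$, every regular $I$ satisfies
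\begin{equation}\label{count}
|I\cap J|\,\nu\bar\omega(x,s,\cdot)\prec1+|J|s.
\end{equation}

\begin{lemma}\label{bern}
The following bounds hold w.o.p., simultaneously for all integer intervals $J\subset[1,n]$ and all $x,x'\in\R^d$. The first is unconditional, and the others are conditional on any regular $I$.
\begin{align}
\sum_{i\in J}\{g(x,X_i)-g(x',X_i)-\E[g(x,X)-g(x',X)]\}&\prec1+(|J||x-x'|)^{1/2},\label{ba}\\
\sum_{i\in I\cap J}\{r(x,X_i)-r(x',X_i)\}&\prec1+(|J||x-x'|)^{1/2},\label{bb}\\
\sum_{i\in J\setminus I}\{g(x,X_i)-g(0,X_i)-\nu_0[g(x,\cdot)-g(0,\cdot)]\}&\prec1+n^{1/8}|J|^{1/2}|x|.\label{bc}
\end{align}
\end{lemma}

\begin{proof}
As $g$ is constant for $|x|\ge2r_0$, we may project $x$ and $x'$ onto the ball of radius $2r_0$. For fixed points, \eqref{ba} and \eqref{bb} follow from Bernstein's inequality, the variances being bounded by Lemma \ref{osc}(ii) and \eqref{count}. An unmarked $y$ satisfies $\omega(0,s,y)\le2n^{1/4}(s+1/n)$ for all $s$, and $\nu_0$ is at most twice the law of $X$. The variance in \eqref{bc} is therefore at most
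\[
C|J||x|\,n^{1/4}(|x|+1/n)\le C(1+n^{1/4}|J||x|^2).
\]
Thus all three bounds hold w.o.p.\ on a $1/n$-net of the ball. Moving an argument to the nearest net point $x_0$ changes each sum by at most the sum of the terms $\omega(x_0,1/n,X_i)$ and their (conditional) expectations. This is $O_\prec(1)$ w.o.p., again by Lemma \ref{osc}(ii), \eqref{count} and Bernstein's inequality.
\end{proof}

Until the end of the section, fix a regular $I$, and let $\X=(X_i)_{i\in I}$ be i.i.d.\ with law $\nu$. Sequences are indexed by $1\le k\le n$, are extended by $0$ for $k\le0$, and carry the norm $\|f\|=\max_k|f_k|$. Let $B$ be independent of $\X$, with independent centred Gaussian increments whose covariances $\Sigma_k$ lie between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$. Call a sequence $f$ \emph{tame} if $f_k-f_j\prec\sqrt{k-j}$ for $0\le j<k\le n$. Let $b$ be a deterministic tame sequence, and define
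\[
T_k=\sum_{i\in I,\,i\le k}\bar g(0,X_i),\qquad R_k(x)=\sum_{i\in I,\,i\le k}r(x,X_i),\qquad z=B+b+T.
\]
Then $z$ is tame w.o.p., for a suitable fixed power of $\log n$.

The sequence of interest is $z_k+R_k(H^{-1}z_k/k)$, which we smooth at a succession of scales. Let $\kappa$ be a smooth probability density supported in the unit ball of $\R^d$. For $L=\sqrt n,2\sqrt n,4\sqrt n,\dots,n$, put
\[
\psi^L_{ij}(u,y)=1_{\{i\le j\}}\int r\big(H^{-1}(u+\sqrt L\,w)/j,\,y\big)\kappa(w)\,dw,
\]
and put $\psi^{2n}_{ij}=0$. Let $Z^L_j(u)=\sum_{i\in I}\psi^L_{ij}(u,X_i)$, and write $Z^L(z)$ for the sequence $(Z^L_j(z_j))_j$. With the backward averages $(\A_Lf)_k=L^{-1}\sum_{j=k-L}^{k-1}f_j$, define
\begin{equation}\label{Y}
Y^L=B+b+\A_{\ell(L)}T+\A_LZ^L(z),\qquad\ell(L)=Ln^{-1/4}.
\end{equation}

Fix a scale $L\le n$ and write $\ell=\ell(L)$. Then $Y^{2L}-Y^L=\sum_{i\in I}c_i(z,X_i)$, where $c_i=(c_{ik})_k$ is the sequence
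\[
c_i(z,y)=(\A_{2\ell}-\A_\ell)\big(1_{\{i\le j\}}\bar g(0,y)\big)_j+\A_{2L}\big(\psi^{2L}_{ij}(z_j,y)\big)_j-\A_L\big(\psi^L_{ij}(z_j,y)\big)_j .
\]
For every fixed $z$ we have $\|c_i\|\prec1$ and $\nu c_i(z,\cdot)=0$.

If $z$ is tame and $1\le j\le j'\le j+2L$, then
\begin{equation}\label{move}
\frac{z_j}j-\frac{z_{j'}}{j'}\prec\frac{\sqrt L}{j'}+\frac{j'-j}{j'\sqrt j}\prec\frac{\sqrt L}j,
\end{equation}
because $(j'-j)/j'\le\{(j'-j)/j'\}^{1/2}\le(2L/j)^{1/2}$. Let $\Lambda$ be a sufficiently large fixed power of $\log n$, and put
\[
o_j(y)=\bar\omega(H^{-1}z_j/j,\ \Lambda\sqrt L/j,\ y).
\]
For tame $z$, scales $L',L''\in\{L,2L\}$ not exceeding $n$, and $i\le j\le j'\le j+2L$, we obtain
\begin{align}
|\psi^{L'}_{ij}(z_j,y)-\psi^{L''}_{ij'}(z_{j'},y)|&\le o_j(y),\label{f1}\\
|\psi^{L'}_{ij}(z_j,y)|&\le\bar\omega\big(0,\Lambda(\sqrt j+\sqrt L)/j,y\big),\label{f2}\\
|\nabla_u\psi^{L'}_{ij}(u,y)|&\le CL^{-1/2}o_j(y)\qquad\text{if }|u-z_j|\le\sqrt L.\label{f3}
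\end{align}
For \eqref{f3}, put the derivative on $\kappa$ and use $\int\nabla\kappa=0$.

\begin{lemma}\label{sums}
For tame $z$ and every $k$,
\[
\sum_{i\in I}\nu|c_{ik}(z,\cdot)|\prec\sqrt L,\qquad
\sum_{i\in I}\nu\Big[\sup_{0<\|z'-z\|\le\sqrt L}\frac{|c_{ik}(z',\cdot)-c_{ik}(z,\cdot)|}{\|z'-z\|}\Big]\prec1 .
\]
\end{lemma}

\begin{proof}
By \eqref{count}, $|I\cap[1,j]|\,\nu o_j\prec\sqrt L$. Together with \eqref{f3}, this proves the second bound.

The first term of $c_{ik}$ vanishes unless $k-2\ell<i<k$, so it contributes $O_\prec(1+p\ell)=O_\prec(\sqrt L)$. If $L<n$, the remaining two terms form an average of differences as in \eqref{f1}, over pairs $j\le j'$ in $[k-2L,k-1]$. For each pair, the indices $i\le j$ contribute at most $|I\cap[1,j]|\,\nu o_j$. The indices $j<i\le j'$ lie in an interval of length at most $\min\{2L,j'\}$. By \eqref{f2} and \eqref{count}, they contribute
\[
O_\prec\big(1+\min\{2L,j'\}(\sqrt{j'}+\sqrt L)/j'\big)=O_\prec(\sqrt L).
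\]
If $L=n$, then \eqref{f2} and \eqref{count} give $\sum_i\nu|\psi^n_{ij}(z_j,\cdot)|\prec\sqrt n$ directly.
\end{proof}

The next lemma says that the smoothed path reveals very little about any single marked observation. Fix $\theta\in[0,1]$ and write
\[
Y=(1-\theta)Y^L+\theta Y^{2L}=\Phi_\X(B).
\]
Given $\X$, the difference $Y_k-B_k$ is a smooth function of $B_1,\dots,B_{k-1}$ alone. Hence $\Phi_\X$ is a volume-preserving bijection of $(\R^d)^n$. Fix $i\in I$, and let $\X'$ be obtained from $\X$ by replacing $X_i$ with an independent $X'$ of law $\nu$. Let $T'$ and $Z'$ be built from $\X'$, and define
\[
B'=\Phi_{\X'}^{-1}(Y),\qquad z'=B'+b+T',\qquad\mathcal L=\gamma(B')/\gamma(B),
\]
where $\gamma$ is the density of $B$.

\begin{lemma}\label{ratio}
W.o.p., $\|z'-z\|\prec1$ and $\log\mathcal L\prec\ell^{-1/2}=n^{1/8}L^{-1/2}$.
\end{lemma}

\begin{proof}
Put $v=B'-B$. Since $\Phi_\X(B)=\Phi_{\X'}(B')$, the sequence $-v$ is a convex combination, over $L'\in\{L,2L\}$, of the sequences
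\begin{equation}\label{v}
\A_{\ell(L')}(T'-T)+\A_{L'}e+\A_{L'}\delta,
\end{equation}
where
\[
e_j=Z'^{L'}_j(z'_j)-Z'^{L'}_j(z_j),\qquad\delta_j=\psi^{L'}_{ij}(z_j,X')-\psi^{L'}_{ij}(z_j,X_i).
\]
Differentiating $\kappa$ and applying \eqref{bb} to $\X'$ gives $\sup_{j,u}|\nabla Z'^{L'}_j(u)|\prec L^{-1/4}$ w.o.p. As $\|T'-T\|+\|\delta\|\prec1$, it follows that $\|z'-z\|\prec1+L^{-1/4}\|z'-z\|$. Therefore $\|z'-z\|\prec1$ and $\|e\|\prec L^{-1/4}$.

We claim that, for $y\in\{X_i,X'\}$,
\begin{equation}\label{occ}
\sum_{j=1}^no_j(y)\prec\sqrt{nL}\qquad\text{w.o.p.}
\end{equation}
Condition on $\X$ and $X'$, and let $(\mathcal F_j)$ be the filtration of $B$. Given $\mathcal F_k$, with $0\le k<j$, the vector $H^{-1}z_j/j$ is Gaussian with covariance at least $c(j-k)j^{-2}\mathrm{Id}$. Lemma \ref{osc}(iii) gives $\E[o_j(y)\mid\mathcal F_k]\prec\sqrt{L/(j-k)}$. Thus $\E[\sum_{j\ge k}o_j(y)\mid\mathcal F_k]\le a$ for every $k\ge0$, with a deterministic $a\prec\sqrt{nL}$. We now use Khas'minskii's argument: expanding the power over ordered indices and conditioning successively gives $\E(\sum_jo_j(y))^m\le m!\,a^m$. Hence $\E\exp\{\sum_jo_j(y)/(2a)\}\le2$, which proves \eqref{occ}.

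The increments of $\A_{L'}f$ are $(f_{k-1}-f_{k-1-L'})/L'$. The difference $\delta_j-\delta_{j-L'}$ vanishes for $j<i$ and is $O_\prec(1)$ for $i\le j<i+L'$. For the other $j$, and tame $z$, it is at most $o_{j-L'}(X_i)+o_{j-L'}(X')$ by \eqref{f1}. Since $o_j\prec1$, the three terms in \eqref{v} give, w.o.p.,
\begin{equation}\label{energy}
\sum_k|v_k-v_{k-1}|^2\prec\frac1\ell+\frac n{L^{5/2}}+\frac{L+\sqrt{nL}}{L^2}\prec\frac1\ell .
\end{equation}
The last step uses $\sqrt n\le L\le n$.

Finally, $\log\mathcal L=-N-Q/2$, where
\[
N=\sum_k\langle\Sigma_k^{-1}(v_k-v_{k-1}),B_k-B_{k-1}\rangle,\qquad Q=\sum_k|\Sigma_k^{-1/2}(v_k-v_{k-1})|^2 .
\]
Given $\X$ and $X'$, the sequence $v$ is predictable, so $\E\exp(tN-t^2Q/2)=1$ for every real $t$. Taking $t=\pm\sqrt\ell$ shows that $|N|\le\ell^{-1/2}(\log n)^3+\sqrt\ell\,Q/2$ w.o.p. The lemma now follows from \eqref{energy}.
\end{proof}

Put $q=\log n$. For random sequences $U$ and $U'$, let $\W_q(U,U')$ be the infimum of $(\E\|U-U'\|^q)^{1/q}$ over all couplings of their laws. If $\E\|D\|^q<\infty$, then
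\begin{equation}\label{flow}
\W_q(U,U+D)\le\sup_{0\le\theta\le1}\big(\E\|\E[D\mid U+\theta D]\|^q\big)^{1/q}.
\end{equation}
Indeed, the laws of $U+\theta D$ form a weakly continuous solution of the continuity equation with the $L^q$ velocity field $a_\theta(y)=\E[D\mid U+\theta D=y]$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that such a solution consists of the marginals of a random absolutely continuous curve satisfying $\dot y_\theta=a_\theta(y_\theta)$. Minkowski's inequality, applied to $y_1-y_0=\int_0^1a_\theta(y_\theta)\,d\theta$, gives \eqref{flow}.

\begin{proposition}
Uniformly over regular $I$, we have $\W_q(Y^{\sqrt n},z)\prec n^{1/8}$.
\end{proposition}

\begin{proof}
We bound the conditional expectation in \eqref{flow} by resampling one observation, as in Stein's method of exchangeable pairs. Keep the notation of Lemma \ref{ratio}. With respect to the product of the copies of $\nu$ and Lebesgue measure, $(\X,X',Y)$ has density $\gamma(\Phi_\X^{-1}(Y))=\gamma(B)$. Exchanging $X_i$ with $X'$, while holding $Y$ fixed, exchanges $(B,z)$ with $(B',z')$ and replaces $\mathcal L$ by $1/\mathcal L$. It therefore preserves the event $G=\{1/2\le\mathcal L\le2\}$, and
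\[
\E[c_i(z,X_i)1_G\mid Y]=\E[c_i(z',X')\mathcal L1_G\mid Y].
\]
Also $\E[c_i(z,X')\mid\X,B]=0$. Consequently $\E[c_i(z,X_i)\mid Y]=\E[D_i\mid Y]$, where
\[
D_i=c_i(z,X_i)1_{G^c}+c_i(z',X')\mathcal L1_G-c_i(z,X').
\]
We always have $\|D_i\|\prec1$. Let $\Omega_i$ be the event that $z$ is tame and the conclusions of Lemma \ref{ratio} hold. For large $n$ it is contained in $G$, and on it
\[
D_{ik}\prec\ell^{-1/2}|c_{ik}(z,X')|+|c_{ik}(z',X')-c_{ik}(z,X')|.
\]
Integrate over $X'$, sum over $i$ and apply Lemma \ref{sums}. Since $\sqrt{L/\ell}=n^{1/8}$, this gives
\[
\Big\|\sum_{i\in I}\E[D_i\mid\X,B]\Big\|\prec n^{1/8}+\sum_{i\in I}\Prob(\Omega_i^c\mid\X,B).
\]
The $L^q$ norm of the last sum is at most $\sum_i\Prob(\Omega_i^c)^{1/q}=o(1)$. As $Y$ is a function of $(\X,B)$, Jensen's inequality and \eqref{flow} yield $\W_q(Y^L,Y^{2L})\prec n^{1/8}$. There are $O(\log n)$ scales, so $\W_q(Y^{\sqrt n},Y^{2n})\prec n^{1/8}$.

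The same argument applies when every $\psi^L_{ij}$ is replaced by $0$. This leaves $Y^{2n}$ unchanged and turns $Y^{\sqrt n}$ into $B+b+\A_{n^{1/4}}T$. By \eqref{regular},
\begin{equation}\label{Tsmall}
\|\A_{n^{1/4}}T-T\|\prec1+pn^{1/4}\prec1 .
\end{equation}
Hence $\W_q(z,Y^{2n})\prec n^{1/8}$ as well, and the triangle inequality completes the proof.
\end{proof}

\section{The main result}

Let $\mu_k$ be any measurable choice of sample Fr\'echet mean of $X_1,\dots,X_k$. Let $x_k=\exp_\mu^{-1}(\mu_k)$, a shortest preimage being chosen measurably if there are several. Then $x_k\to0$ almost surely \cite{BP1}. Put
\[
S_k=\sum_{i\le k}g(0,X_i),\qquad\bar x_k=H^{-1}S_k/k .
\]
We need two approximations of $x_k$. The first adapts the M-estimation argument of \cite[Theorem 5.23]{vdV} so that it is uniform in $k$. No truncation is used in it.

\begin{lemma}\label{first}
Under {\rm(C1)}, $n^{-1/2}\max_{k\le n}k|x_k-\bar x_k|\to0$ in probability.
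\end{lemma}

\begin{proof}
Define $M_k$ by
\begin{equation}\label{crit}
\sum_{i\le k}h(x,X_i)=kF_0(x)-\langle S_k,x\rangle+M_k(x).
\end{equation}
Thus $M_k$ is the centred sum of the functions $h(x,X_i)+\langle g(0,X_i),x\rangle$. These vanish at $0$ and are $\omega(0,s,X_i)$-Lipschitz on $\{|x|\le s\}$. The quantity $\varepsilon(s)=(\E\omega(0,s,X)^2)^{1/2}$ is bounded, and it tends to $0$ with $s$ by Lemma \ref{osc}(i) and dominated convergence. The maximal inequality for Lipschitz families \cite[Example 19.7 and Corollary 19.35]{vdV} gives $\E\sup_{|x|\le s}|M_k(x)|\le C\sqrt k\,s\varepsilon(s)$. By Doob's inequality,
\begin{equation}\label{doob}
\Prob\Big(\max_{k\le2m}\sup_{|x|\le s}|M_k(x)|>u\Big)\le C\sqrt m\,s\varepsilon(s)/u.
\end{equation}

Choose $r_1<r_0$ such that $F_0(x)\ge c|x|^2$ for $|x|\le r_1$. Suppose that $m\le k\le2m$ and $s/2<|x_k|\le\min\{s,r_1\}$. As \eqref{crit} is nonpositive at $x_k$, we have $cms^2\le s|S_k|+\sup_{|x|\le s}|M_k(x)|$. The probability that this occurs for some such $k$ is at most $C/(s\sqrt m)$. Summing over $s=2^jt/\sqrt m$, $j\ge1$, gives
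\begin{equation}\label{peel}
\Prob\big(t/\sqrt m<|x_k|\le r_1\text{ for some }k\in[m,2m]\big)\le C/t .
\end{equation}

By \eqref{peel} and consistency, $\sqrt m\max_{m\le k\le2m}(|x_k|+|\bar x_k|)$ is tight. Compare the values of \eqref{crit} at $x_k$ and $\bar x_k$. By (C1) and \eqref{doob},
\[
\max_{m\le k\le2m}k\langle H(x_k-\bar x_k),x_k-\bar x_k\rangle\to0\quad\text{in probability}.
\]
This proves the assertion for the range $\delta n\le k\le n$, for each fixed $\delta>0$. Summing \eqref{peel} over dyadic $m\le\delta n$ gives, for $\eta>0$,
\[
\Prob\big(k|x_k|>\eta\sqrt n\text{ and }|x_k|\le r_1\text{ for some }k\le\delta n\big)\le C\sqrt\delta/\eta .
\]
The same bound holds for $\Prob(\max_{k\le\delta n}k|\bar x_k|>\eta\sqrt n)$. Almost surely only finitely many $k$ have $|x_k|>r_1$. Letting $n\to\infty$ and then $\delta\downarrow0$ finishes the proof.
\end{proof}

The second approximation retains one more term, in the manner of the iterated Bahadur--Kiefer representations of \cite{D2}. We return to the conventions and the truncation of Section 2. We shall use the following consequence of Zaitsev's theorem \cite{Z}. A random walk in $\R^d$ with i.i.d.\ centred steps, of identity covariance and of norm at most $\tau$, where $\tau\ge1$, can be coupled with a standard Brownian motion so that their maximal distance at times $1,\dots,n$ exceeds $C_d\tau(\log n+u)$ with probability at most $e^{-u}$, for all $u\ge0$.

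\begin{lemma}\label{secondorder}
Assume {\rm(C2)} and put $a_n=n^{1/8}+n^{(1-\alpha)/2}$. On an enlarged probability space one can construct $B$ and $b$ which, conditionally on each regular $I$, are as in Section 2, and for which, w.o.p.,
\[
\|S-z\|\prec n^{1/8},\qquad\max_{k\le n}|kHx_k-Y^{\sqrt n}_k|\prec a_n .
\]
\end{lemma}

\begin{proof}
Condition on a regular $I$, and put $m_k=|I\cap[1,k]|$. Then
\[
S_k=S^0_{k-m_k}+b_k+T_k,\qquad b_k=(m_k-pk)(\nu-\nu_0)g(0,\cdot),
\]
where $S^0$ is the walk formed by the centred unmarked steps. The sequence $b$ is tame by \eqref{regular}. The steps of $S^0$ are $O_\prec(1)$, and their covariance tends to $\Gamma$. Couple $S^0$ with a Brownian motion $\beta$ of the same covariance, independently of $\X$, with error $O_\prec(1)$ w.o.p. Put
\[
B_k=\beta\big(k-(\A_{\sqrt n}m)_k\big).
\]
By \eqref{regular}, the increments of this time change lie in $[1/2,1]$, and $\|m-\A_{\sqrt n}m\|\prec n^{1/4}$. So $B$ has the required properties, and $\|S-z\|\prec n^{1/8}$ w.o.p.

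We next show that, w.o.p.,
\begin{equation}\label{loc}
x_k\prec k^{-1/2}\quad(k\le n),\qquad\sum_{i\le k}g(x_k,X_i)=O(1/n)\quad((\log n)^4\le k\le n).
\end{equation}
The inequality $\rho(u,y)^2-\rho(\mu,y)^2\ge\rho(u,\mu)^2-2\rho(u,\mu)\rho(\mu,y)$ gives
\begin{equation}\label{crude}
k|x_k|\le2\sum_{i\le k}\rho(\mu,X_i).
\end{equation}
This deals with $k<(\log n)^4$. By Cram\'er's bound, outside an event of probability $Ce^{-ck}$ the point $\mu_k$ lies in a fixed compact ball, on which the functions $k^{-1}\sum_{i\le k}\{\rho(\cdot,X_i)^2-\rho(\mu,X_i)^2\}$ are uniformly Lipschitz. Cram\'er's bound on a finite net of that ball and the uniqueness of $\mu$ then give $\Prob(|x_k|>r_1)\le Ce^{-ck}$, for any fixed $r_1>0$. Take $r_1<r_0$ so small that $|\nabla F(x)|\ge c|x|$ for $|x|\le r_1$. Every supergradient at a local minimum vanishes. This gives the second part of \eqref{loc}, the error coming from the truncation. Then \eqref{ba}, with $x'=0$, and $S_k\prec\sqrt k$ give $k\nabla F(x_k)\prec\sqrt k$, and the first part follows.

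Let $k\ge n^{1/4}$. Up to $O(1/n)$, the sum in \eqref{loc} equals
\[
S_k-k\nabla F(x_k)+R_k(x_k)+(m_k-pk)(\nu-\nu_0)[g(x_k,\cdot)-g(0,\cdot)]
\]
plus the sum in \eqref{bc} with $J=[1,k]$ and $x=x_k$. The latter is $O_\prec(n^{1/8})$. The last displayed term is
\[
O_\prec\big((1+\sqrt{pk})|x_k|/p\big)=O_\prec(n^{1/8}).
\]
Also $k\{\nabla F(x_k)-Hx_k\}\prec n^{(1-\alpha)/2}$. Thus $kHx_k=S_k+R_k(x_k)+O_\prec(a_n)$. By \eqref{bb}, $R_k(x_k)\prec n^{1/4}$, so $k|x_k-\bar x_k|\prec n^{1/4}+a_n$. A second application of \eqref{bb} now gives
\begin{equation}\label{iter}
kHx_k=S_k+R_k(\bar x_k)+O_\prec(a_n).
\end{equation}
This also holds for $k<n^{1/4}$, because $kHx_k$, $S_k$ and $R_k(\bar x_k)$ are then all $O_\prec(n^{1/8})$.

Finally, let $L=\sqrt n$ and $k-L\le j<k$. If $j\ge1$, then $Z^L_j(z_j)$ is an average of values $R_j(x)$ with $x-\bar x_k\prec\sqrt L/j$, by \eqref{move} and the bound on $\|S-z\|$. For these $x$, \eqref{bb} gives
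\[
R_j(x)-R_j(\bar x_k)\prec L^{1/4},\qquad R_k(\bar x_k)-R_j(\bar x_k)\prec1+\{(k-j)/\sqrt k\}^{1/2}\prec L^{1/4}.
\]
If $j\le0$, then $k\le L$ and $R_k(\bar x_k)\prec L^{1/4}$. Hence $(\A_LZ^L(z))_k=R_k(\bar x_k)+O_\prec(n^{1/8})$. Together with \eqref{Y}, \eqref{Tsmall} and \eqref{iter}, this proves the lemma.
\end{proof}

Let $V$ be the Brownian motion in the tangent space at $\mu$ with $V_0=0$ and $\operatorname{cov}(V_t)=tH^{-1}\Gamma H^{-1}$.

\begin{theorem}\label{main}
Let $\M$ be a complete connected Riemannian manifold, and let $X$ have a finite second moment and a unique Fr\'echet mean.
\begin{itemize}
\item[(i)] Under {\rm(C1)}, $\{W^n_{[nt]}\mid t\ge0\}$ converges weakly to $V$ in $\mathbb D([0,\infty),\R^d)$.
\item[(ii)] Under {\rm(C2)}, there is a constant $C$ such that, for every $n\ge3$, the two processes can be coupled so that
\[
\Big(\E\sup_{0\le t\le1}|W^n_{[nt]}-V_t|^q\Big)^{1/q}\le C(\log n)^C\,n^{-\min\{3/8,\,\alpha/2\}},\qquad q=\log n .
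\]
In particular, with probability at least $1-1/n$, the supremum is at most $e$ times the right-hand side.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{first} and Donsker's theorem for $S$.

For (ii) it suffices to treat large powers of $16$, since a coupling of the unscaled sequences can be restricted to a shorter time interval. Put $U=(kHx_k)_{k\le n}$. By \eqref{crude} and the exponential moment, the $L^{2q}$ norm of $\|U\|$ is at most $n^C$. The same is true of $S$ and, on the event that $I$ is regular, of $z$ and $Y^{\sqrt n}$. By the Cauchy--Schwarz inequality, the exceptional event in Lemma \ref{secondorder} and the event that $I$ is not regular therefore contribute $o(1)$ to the $L^q$ distances between these sequences.

Conditionally on each regular $I$, apply the triangle inequality for $\W_q$ to the chain $U$, $Y^{\sqrt n}$, $z$, $S$, using the Proposition for the middle link. For other $I$, keep the given joint law of $U$ and $S$. Mixing these couplings over $I$ and using Lemma \ref{secondorder} gives $\W_q(U,S)\prec a_n$.

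By Zaitsev's theorem, $S$ is within $\W_q$-distance $O_\prec(1)$ of a Brownian motion with covariance $\Gamma+O(n^{-2})$, observed at integer times. Correcting the covariance by a linear map and passing to continuous time cost a further $O_\prec(1)$. It remains to multiply by $n^{-1/2}H^{-1}$. The last assertion is Markov's inequality.
\end{proof}

Part (i) contains the theorem of \cite{Le}. There the Hessian of $\frac12\rho(\cdot,X)^2$ is required to exist near $\mu$ and to be continuous in mean, with invertible expectation at $\mu$. Taylor's formula then gives (C1), with $H$ equal to that expectation. In general $H$ also contains the contribution of the cut locus identified in \cite{HH,HLW}.

The smoothness required in (C2) concerns only the averaged function $F$. It holds, for example, for every $\alpha$-H\"older density $f$ on a compact homogeneous manifold, such as a sphere, a projective space, a Grassmannian or a flat torus. To see this, lift the Fr\'echet function to the isometry group. Up to a constant factor, it becomes $v\mapsto\int f(vu\mu)\rho(\mu,u\mu)^2\,du$, where $du$ is Haar measure. Two left-invariant derivatives in $v$ can be transferred to the semiconcave function $u\mapsto\rho(\mu,u\mu)^2$, whose second derivatives are finite measures. Hence the second derivatives of $F$ are $\alpha$-H\"older.

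\section{Optimality of the exponent}

Define
\[
\mathcal D_n=\sup_\Psi\big|\E\Psi(W^n_{[n\cdot]})-\E\Psi(V)\big|,
\]
where $\Psi$ ranges over measurable functionals of paths on $[0,1]$ that are bounded by $1$ and are $1$-Lipschitz for the uniform norm. Every coupling satisfies $\E\min\{2,\sup_{t\le1}|W^n_{[nt]}-V_t|\}\ge\mathcal D_n$. Lower bounds for $\mathcal D_n$ therefore apply to both assertions of Theorem \ref{main}(ii).

\begin{theorem}\label{lower}
Let $\M=\R/2\pi\mathbb Z$, and let $X$ have density $f$.
\begin{itemize}
\item[(i)] Suppose that $f$ is Lipschitz, that $0$ is the unique Fr\'echet mean and that $0<f(\pi)<1/(2\pi)$. Then {\rm(C2)} holds with $\alpha=1$, and $\mathcal D_n\ge cn^{-3/8}$ for all large $n$.
\item[(ii)] Let $0<\alpha<1$, and let $f(y)$ be proportional to $(\pi-|y|)^\alpha$ on $[-\pi,\pi]$. Then {\rm(C2)} holds with this $\alpha$, and $\mathcal D_n\ge cn^{-\alpha/2}$ for all large $n$.
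\end{itemize}
\end{theorem}

\begin{proof}
Represent $X$ in $(-\pi,\pi)$. We have $F''(x)=1-2\pi f(x+\pi)$ and, for small $x\ge0$ and $y\ne x-\pi$,
\[
g(x,y)=y-x+2\pi1_{\{y<x-\pi\}},
\]
with a symmetric formula for $x<0$. Truncation has no effect for large $n$. The bounds \eqref{ba} and \eqref{loc} extend to all large $n$ on passing to the next power of $16$.

(i) The formula for $F''$ gives (C2). We show that, on a certain small scale, the occupation measure of the sample means is rougher than that of Brownian motion.

Let $\varphi$ be the second derivative of a nonzero smooth function with support in $(0,1)$, so that $\int\varphi(u)\,du=\int u\varphi(u)\,du=0$. Fix $\eta\in(0,1)$ and put $w=\eta n^{-3/4}$. The constants $c,C$ below do not depend on $\eta$, although the threshold for $n$ may. We claim that, uniformly in $a\in[n^{-1/2},2n^{-1/2}]$,
\begin{equation}\label{rough}
\E\Big|\frac1n\sum_{n/2\le k<n}\varphi\Big(\frac{x_k-a}w\Big)\Big|\ge c\sqrt w .
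\end{equation}

Let $n/2\le k<n$, $x\in[a,a+w]$ and $G_k(x)=\sum_{i\le k}g(x,X_i)$. By \eqref{ba} and \eqref{loc}, w.o.p.,
\[
G_k(x)=k\{F'(x_k)-F'(x)\}+O_\prec\big(1+\sqrt{k|x_k-x|}\big).
\]
As $F''\ge c$ near $0$, the indicators of $\{x_k>x\}$ and $\{G_k(x)>0\}$ can then differ only if $G_k(x)\prec1$. By the Berry--Esseen theorem, this has probability $O_\prec(n^{-1/2})$.

Let the $\sigma$-field $\mathcal E$ record which of $X_1,\dots,X_n$ lie in the arc $[a-\pi,a+w-\pi]$, together with their values. W.o.p.\ there are $O_\prec(n^{1/4})$ of them. Given $\mathcal E$, the other observations are i.i.d., and they satisfy $g(x,X_i)=g(a,X_i)-(x-a)$. Hence the conditional variance $\sigma_k^2$ of $G_k(x)$ does not depend on $x$. Writing $\bar G_k(x)=\E[G_k(x)\mid\mathcal E]$, we have, w.o.p.,
\begin{gather*}
\sigma_k^2=k\operatorname{var}(g(a,X))+O_\prec(n^{1/4}),\qquad\bar G_k(a)=-kF'(a)+O_\prec(n^{1/4}),\\
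\bar G_k(x)-\bar G_k(a)=-k(x-a)+2\pi\#\{i\le k:a\le X_i+\pi<x\}\prec n^{1/4}.
\end{gather*}
Apply the Berry--Esseen theorem conditionally, and expand the normal distribution function to first order about $\bar G_k(a)/\sigma_k$. Since $k|F'(a)|\le C\sqrt n$, we obtain
\begin{equation}\label{cdf}
\Prob(x_k>x\mid\mathcal E)=P_k+\beta_kn^{-1/2}\{\bar G_k(x)-\bar G_k(a)\}+\epsilon_k(x).
\end{equation}
Here $P_k$ does not depend on $x$, the number $\beta_k\in[c,C]$ is deterministic and independent of $x$, and $\E|\epsilon_k(x)|\prec n^{-1/2}$ uniformly.

Now $\varphi((x_k-a)/w)=\int_0^1\varphi'(u)1_{\{x_k>a+wu\}}\,du$, and $\varphi'$ is orthogonal to affine functions. Substituting \eqref{cdf} shows that the conditional expectation of the average in \eqref{rough} equals
\[
-\frac{2\pi}{\sqrt n}\sum_{i\le n}\lambda_i\,\varphi\Big(\frac{X_i+\pi-a}w\Big),\qquad\lambda_i=\frac1n\sum_{\max\{i,n/2\}\le k<n}\beta_k,
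\]
up to an error of $L^1$ norm $O_\prec(n^{-1/2})=o(\sqrt w)$. We have $\lambda_i\le C$, and $\lambda_i\ge c$ for $i\le n/2$. Because $f(\pi)>0$, the sum over $i$ has variance of order $nw$, which tends to infinity. Its terms are independent and bounded, so its fourth central moment is at most $C(nw)^2$. By H\"older's inequality its first absolute central moment is at least $c\sqrt{nw}$, and its $L^1$ norm is at least half of that moment. Jensen's inequality now gives \eqref{rough}.

Put $\varepsilon=w\sqrt n=\eta n^{-1/4}$, and define
\[
\Psi(v)=\varepsilon\sum_{0\le j<1/\varepsilon}\Big|\int_{1/2}^1\varphi_j(v_t/t)\,dt\Big|,\qquad\varphi_j(u)=\varphi\Big(\frac{u-1-j\varepsilon}\varepsilon\Big).
\]
The $\varphi_j$ have disjoint supports, so $\Psi$ is bounded and Lipschitz, uniformly in $\varepsilon$. Replacing $W^n_{[nt]}/t$ by $\sqrt n\,x_{[nt]}$ changes its value by $O(n^{-1/2})$. Hence \eqref{rough} gives
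\[
\E\Psi(W^n_{[n\cdot]})\ge c\eta^{1/2}n^{-3/8}.
\]

On the other hand, $\tilde V_s=sV_{1/s}$ is a Brownian motion, and the $j$th integral in $\Psi(V)$ equals $\int_1^2\varphi_j(\tilde V_s)s^{-2}\,ds$. For $s\in[1,2]$ we have $\E|\varphi_j(\tilde V_s)|\le C\varepsilon$. Expanding the Gaussian density and using the two vanishing moments of $\varphi$ gives $\sup_x|\E\varphi_j(x+\tilde V_u)|\le C\min\{1,\varepsilon^3u^{-3/2}\}$. By the Markov property, the second moment of the integral is at most
\[
C\varepsilon\int_0^1\min\{1,\varepsilon^3u^{-3/2}\}\,du\le C\varepsilon^3 .
\]
Thus $\E\Psi(V)\le C\eta^{3/2}n^{-3/8}$. Choosing $\eta$ small proves (i).

(ii) Here $F'(x)=x(1-|x/\pi|^\alpha)$ on $[-\pi,\pi]$. So $0$ is the unique mean, and (C2) holds with $H=1$. For $x'=0$ and $J=[1,n]$, the sum in \eqref{ba} is a multiple of a centred count with variance at most $Cn|x|^{1+\alpha}$. The proof of Lemma \ref{bern} therefore bounds it by $O_\prec(n^{(1-\alpha)/4})$, uniformly for $x\prec n^{-1/2}$. Put $s=S_n/\sqrt n$. By \eqref{loc}, $\sqrt nF'(x_n)=s+O_\prec(n^{-(1+\alpha)/4})$ w.o.p. Since $\alpha<1$, it follows that, w.o.p.,
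\[
W^n_n=s\big(1+\pi^{-\alpha}n^{-\alpha/2}|s|^\alpha\big)+o(n^{-\alpha/2}),
\]
with a deterministic bound on the error. As $\Prob(1/4\le|s|\le1/2)\ge c$, we obtain
\[
\E\min\{|W^n_n|,1\}\ge\E\min\{|s|,1\}+cn^{-\alpha/2}.
\]
By the Berry--Esseen theorem, $\E\min\{|s|,1\}=\E\min\{|V_1|,1\}+O(n^{-1/2})$, and (ii) follows.
\end{proof}

Part (i) applies, for instance, to $f(y)=(2+\cos y)/(4\pi)$, for which $F(x)-F(0)=(1-\cos x)/2$. Fr\'echet means on a Riemannian product are computed factor by factor, so both examples extend to flat tori of every dimension. The exponent in Theorem \ref{main}(ii) is therefore optimal for every $d$ and every $\alpha\in(0,1]$.

We have not determined the correct power of $\log n$. Our coupling also depends on $n$, so it does not give an almost sure approximation of the infinite sequence. Finally, $3/8$ is the worst-case exponent. Euclidean space shows that particular geometries can do better, and it would be interesting to know which cut loci force this value.

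\begin{thebibliography}{99}
\bibitem{AGS} Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, Basel.
\bibitem{BL} Bhattacharya, R. and Lin, L. (2017). Omnibus CLTs for Fr\'echet means and nonparametric inference on non-Euclidean spaces. \emph{Proc. Amer. Math. Soc.} \textbf{145} 413--428.
\bibitem{BP1} Bhattacharya, R. and Patrangenaru, V. (2003). Large sample theory of intrinsic and extrinsic sample means on manifolds. I. \emph{Ann. Statist.} \textbf{31} 1--29.
\bibitem{BP2} Bhattacharya, R. and Patrangenaru, V. (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds. II. \emph{Ann. Statist.} \textbf{33} 1225--1259.
\bibitem{D1} Deheuvels, P. (1997). Strong laws for local quantile processes. \emph{Ann. Probab.} \textbf{25} 2007--2054.
\bibitem{D2} Deheuvels, P. (2000). Strong approximation of quantile processes by iterated Kiefer processes. \emph{Ann. Probab.} \textbf{28} 909--945.
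\bibitem{EH} Eltzner, B. and Huckemann, S. F. (2019). A smeary central limit theorem for manifolds with application to high-dimensional spheres. \emph{Ann. Statist.} \textbf{47} 3360--3381.
\bibitem{HH} Hotz, T. and Huckemann, S. (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. \emph{Ann. Inst. Statist. Math.} \textbf{67} 177--193.
\bibitem{HLW} Hotz, T., Le, H. and Wood, A. T. A. (2024). Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds. \emph{Probab. Theory Related Fields} \textbf{189} 1219--1246.
\bibitem{KL} Kendall, W. S. and Le, H. (2011). Limit theorems for empirical Fr\'echet means of independent and non-identically distributed manifold-valued random variables. \emph{Braz. J. Probab. Stat.} \textbf{25} 323--352.
\bibitem{Kie} Kiefer, J. (1967). On Bahadur's representation of sample quantiles. \emph{Ann. Math. Statist.} \textbf{38} 1323--1342.
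\bibitem{Le} Le, H. (2015). A diffusion process associated with Fr\'echet means. \emph{Ann. Appl. Probab.} \textbf{25} 3033--3046.
\bibitem{LB} Le, H. and Barden, D. (2014). On the measure of the cut locus of a Fr\'echet mean. \emph{Bull. Lond. Math. Soc.} \textbf{46} 698--708.
\bibitem{LH} Lytchak, A. and Huckemann, S. F. (2025). Zero probability of the cut locus of a Fr\'echet mean on a Riemannian manifold. arXiv:2508.00747.
\bibitem{Nak} Nakabayashi, Y. (2026). Gaussian fluctuations of the gradient of the Fr\'echet function and nonstandard asymptotics of sample Fr\'echet means. arXiv:2610.28301.
\bibitem{Pal} Pal, S. (2026). A note on the cut-locus-corrected Fr\'echet mean central limit theorem. arXiv:2611.07956.
\bibitem{vdV} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press, Cambridge.
\bibitem{Z} Zaitsev, A. Yu. (1998). Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Stat.} \textbf{2} 41--108.
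\end{thebibliography}

\end{document}
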